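# Holographic bounds for correlation functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the geodesic formula $e^{-\Delta L}$ is related to the exact holographic two-point function $G_\Delta$ at finite conformal dimension. The bulk is any complete Euclidean geometry with $R_{\mu\nu}\ge -d\,g_{\mu\nu}$ that is asymptotically AdS at the insertion points. This includes smooth vacuum Einstein solutions, and no symmetry is required. We prove that $G_\Delta^{1/\Delta}$ decreases monotonically in $\Delta$ to $e^{-L}$. The geodesic formula is therefore always a lower bound, and equality for one dimension and one pair of points forces the bulk to be pure AdS. For heavy operators we prove $1\le e^{\Delta L}G_\Delta\le C\Delta^{d/2}$, even at caustics, and show that the exponent is optimal. We also derive the geodesic junction rule for contact $n$-point diagrams and obtain inequalities for thermal screening masses in every dimension.

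## 1. Introduction

The AdS/CFT correspondence [2] turns correlation functions of a strongly coupled theory into wave problems on a higher-dimensional geometry. These problems can rarely be solved, so the wave equation is often replaced by the rule

$$\langle O(x)\,O(y)\rangle = e^{-\Delta L(x,y)},\tag{1.1}$$

where $L$ is the renormalized length of the shortest geodesic between the operators [3,4]. Kim, Pal and Park [1] evaluated (1.1) at general positions in Poincaré AdS, in the planar BTZ black hole, and in AdS with a dS or AdS boundary. They recovered the field theory answers for every $\Delta$, and they obtained the CFT three-point function from three geodesics meeting at a junction (see also [5]). All of these backgrounds are hyperbolic space $H^{d+1}$ in different coordinates.

On other backgrounds, (1.1) is understood as a large-$\Delta$ saddle point. Its corrections and extensions have been studied with worldline, WKB and heat kernel methods [6–9]. Rigorous high-energy results relate the resolvent and scattering operator to geodesics on non-trapping geometries [10], and the related short-time asymptotics of the heat kernel are classical [11]. These results are asymptotic or restricted to special geometries. They do not say what a geodesic implies about a light operator in a general background.

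In this work we answer that question for all bulks with $R_{\mu\nu}\ge -d\,g_{\mu\nu}$. Our main result is

$$e^{-L(x,y)}\;\le\;G_{\Delta'}(x,y)^{1/\Delta'}\;\le\;G_{\Delta}(x,y)^{1/\Delta},\qquad \Delta<\Delta' .\tag{1.2}$$

Both inequalities are strict unless the bulk is $H^{d+1}$. Thus the exact agreement found in [1] characterizes pure AdS. We then find the optimal rate at which $G_\Delta^{1/\Delta}$ approaches $e^{-L}$, and extend the analysis to higher-point functions.

Several ideas are borrowed. Once the boundary limits are constructed, the non-strict lower bound in (1.2) follows from the Cheeger–Yau comparison theorem [12]. The sharp gradient estimate, and the warped product in its equality case, follow the method of Li and Wang [13]. Barriers made from a solution of a different mass were used to compare fractional GJMS operators and their $Q$-curvatures in [14], and our upper bound uses Agmon's weighted estimate [15]. The closest physical result is the bound on energy gaps of Hickling and Wiseman [16]. To our knowledge, the monotonicity of the correlator, its rigidity and the optimal two-sided estimate are new.

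## 2. Holographic description at finite conformal dimension

### 2.1 Bulk geometry and correlators

We set the AdS radius to one. The bulk $X$ is a smooth, connected, complete Riemannian manifold of dimension $d+1\ge3$. We make two assumptions.

**(A)** $R_{\mu\nu}\ge -d\,g_{\mu\nu}$.

**(B)** Each insertion point $x$ is the center of a coordinate half-ball $U_x=\{z>0,\ r<r_0\}$, where $r^2=z^2+|\xi|^2$, on which

$$ds^2=\frac{dz^2+\gamma_{ij}(z,\xi)\,d\xi^i d\xi^j}{z^2}.\tag{2.1}$$

Here $\gamma$ is $C^2$ up to $z=0$, and $\partial_z\gamma=0$ at $z=0$. Distinct insertion points have disjoint half-balls.

An Einstein metric with the usual Fefferman–Graham expansion satisfies both. The rest of the boundary may be noncompact. We shrink $r_0$ when convenient, and choose $\xi$ so that

$$\gamma-\delta=O(r^2),\qquad \partial_\xi\gamma=O(r),\qquad \partial_z\gamma=O(z).\tag{2.2}$$

The points $q^x_t=(t,0)$ form a geodesic with arclength $\log t$, which we call the axis at $x$. The renormalized bulk-to-boundary and boundary-to-boundary distances are

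$$b_x(p)=\lim_{t\to0}\big[{\rm dist}(p,q_t^x)+\log t\big],\qquad L(x,y)=\lim_{s,t\to0}\big[{\rm dist}(q^x_t,q^y_s)+\log t+\log s\big].\tag{2.3}$$

By the triangle inequality, both expressions are non-increasing as the cutoffs are lowered. They are bounded below because $|\nabla\log r|\le1+O(r^2)$, so a curve from $q_t^x$ that leaves $U_x$ has length at least $-\log t-C$. The function $b_x$ is 1-Lipschitz, and $b_x(q_t^x)\le\log t$.

An operator of dimension $\Delta$ is dual to a scalar field with wave operator

$$P_\Delta=-\nabla^2+m^2,\qquad m^2=\Delta(\Delta-d).$$

We call $\Delta$ *allowed* if $\Delta>d/2$ and $m^2+\lambda_0>0$, where $\lambda_0$ is the bottom of the spectrum of $-\nabla^2$. Every $\Delta>d$ is allowed. Every $\Delta>d/2$ is allowed on a conformally compact Einstein bulk whose boundary has non-negative Yamabe constant [17].

Let $\mathcal G_\Delta(p,q)$ be the kernel of $P_\Delta^{-1}$ on $L^2(X)$. On $H^{d+1}$ it is the following function of the distance $\rho$:

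$$h_\Delta(\rho)=c_\Delta e^{-\Delta\rho}\,{}_2F_1\big(\Delta,\tfrac d2;\Delta-\tfrac d2+1;e^{-2\rho}\big),\qquad c_\Delta=\frac{\Gamma(\Delta)}{2\pi^{d/2}\,\Gamma(\Delta-\frac d2+1)} .$$

The bulk-to-boundary propagator and the two-point function are

$$K_\Delta(p;x)=\lim_{t\to0}\frac{\mathcal G_\Delta(p,q^x_t)}{c_\Delta t^\Delta},\qquad G_\Delta(x,y)=\lim_{s\to0}\frac{K_\Delta(q^y_s;x)}{s^\Delta}.\tag{2.4}$$

In Poincaré AdS these are $(z/r^2)^\Delta$ and $|x-y|^{-2\Delta}$.

**Theorem 1.** *Assume (A) and (B), and let $x\ne y$. For allowed dimensions, the limits (2.4) exist and are finite, and (1.2) holds. If $X=H^{d+1}$, both inequalities are equalities. Otherwise both are strict, for all $x\neq y$ and all allowed $\Delta<\Delta'$.*

The proof uses three standard facts. A supersolution means a function with $P_\Delta v\ge0$.

1. $\mathcal G_\Delta$ is the increasing limit of the Dirichlet Green functions of compact domains, on which the maximum principle holds. Hence a positive supersolution that dominates $\mathcal G_\Delta(\cdot,q)$ on a sphere around $q$ also dominates it outside. Likewise, if $D\ge0$ is continuous and $P_\Delta D=\nu$ is a non-negative measure, then $D\ge\int\mathcal G_\Delta\,d\nu$.

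2. Under (A), the heat kernel of $X$ is at least that of $H^{d+1}$ at the same distance [12]. Integrating over proper time with weight $e^{-m^2T}$ gives
$$\mathcal G_\Delta(p,q)\ge h_\Delta({\rm dist}(p,q))\ge c_\Delta e^{-\Delta\,{\rm dist}(p,q)}.\tag{2.5}$$

3. Under (A), $|\nabla\log u|$ is bounded for any positive solution of $P_\Delta u=0$ on $X$. This is the local Cheng–Yau estimate [18], applied near $\tau=0$ to the harmonic function $u\cos m\tau$ or $ue^{|m|\tau}$ on $X\times\mathbb R$. Moreover, any smooth function bounded above approaches its supremum along a sequence where its gradient tends to zero and its Laplacian has non-positive upper limit (the Omori–Yau principle [18]).

For $D$ as in fact 1, inequality (2.5) and Fatou's lemma give

$$\liminf_{s\to0}\ s^{-\Delta}D(q^y_s)\ \ge\ c_\Delta\int e^{-\Delta b_y}\,d\nu .\tag{2.6}$$

### 2.2 Bulk-to-boundary propagator

We first characterize $K_\Delta$ as a smallest supersolution. Call a positive $C^2$ supersolution $v$ on $X$ a *barrier at $x$* if, for every fixed $R>0$,

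$$\liminf_{t\to0}\ t^\Delta\min_{\partial B(q_t^x,R)}v\ \ge\ e^{-\Delta R}.$$

Any $C^2$ supersolution with $v\ge e^{-\Delta b_x}$ is a barrier, since $b_x\le\log t+R$ on this sphere.

**Lemma 1.** *For each barrier $v$ and each $\eta>0$ there is an $R$ such that, for all small $t$,*

$$\mathcal G_\Delta(p,q^x_t)\le(1+\eta)\,c_\Delta t^\Delta v(p)\qquad\text{for all }p\notin B(q_t^x,R).\tag{2.7}$$

*Proof.* Rescale $(z,\xi)$ by $1/t$. By (2.2), the rescaled metrics converge in $C^2$ on compact sets to the hyperbolic metric.

Apply $P_\Delta^{-1}$ to a fixed test function of the rescaled coordinates. The results are bounded in $L^2$, so any subsequential limit is an $L^2$ solution of the inhomogeneous equation on $H^{d+1}$. That solution is unique because $m^2>-d^2/4$. The rescaled kernels therefore converge to $h_\Delta$ as distributions. Off the diagonal they are positive solutions in each variable, so Harnack's inequality and interior estimates make the convergence locally uniform there.

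It follows that $\mathcal G_\Delta(\cdot,q_t^x)\to h_\Delta(R)$ uniformly on $\partial B(q_t^x,R)$. Since $h_\Delta(R)e^{\Delta R}\to c_\Delta$, inequality (2.7) holds on this sphere for large $R$ and small $t$. Fact 1 extends it outside. ∎

We now construct a barrier. Put $f_0=\log(r^2/z)$. From (2.1) and (2.2),

$$|\nabla f_0|^2=1+O(z^2),\qquad \nabla^2f_0=d+O(z^2),$$

$$\nabla f_0\cdot\nabla r^2=2z^2+O(z^2r^2),\qquad \nabla^2r^2=4z^2+O(z^2r^2),\qquad |\nabla r^2|^2=O(z^2r^2).$$

For any function $f$,

$$e^{\Delta f}P_\Delta e^{-\Delta f}=\Delta^2\big(1-|\nabla f|^2\big)+\Delta\big(\nabla^2f-d\big).\tag{2.8}$$

For $f=f_0-Ar^2$ with $A\ge1$, the right side is

$$z^2\big[4A\Delta(\Delta-1)+\Delta^2\,O(1+A^2r^2)\big].$$

Since $\Delta>1$, we can choose $A$ and $r_1$ so that $u=(z/r^2)^\Delta e^{\Delta Ar^2}$ is a supersolution for $r<r_1$. One choice works for all $\Delta\ge2$.

Let $\chi=\chi(r/\epsilon)$ be a smooth cutoff equal to one for $r\le\epsilon$ and zero for $r\ge2\epsilon$, where $2\epsilon<r_1$. Define

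$$F_x=\big|2\nabla\chi\cdot\nabla u+u\nabla^2\chi\big|,\qquad v_x=\chi u+P_\Delta^{-1}F_x .\tag{2.9}$$

The source $F_x$ is supported on the shell $\Sigma_x=\{\epsilon\le r\le2\epsilon\}$ and satisfies $F_x\le C\Delta u$. It is locally Lipschitz, and it is square integrable because $2\Delta>d$. Since $P_\Delta(\chi u)\ge-F_x$, the function $v_x$ is a positive supersolution. It is a barrier because $v_x\ge e^{-\Delta f_0}$ near $x$ and $f_0\le\log t+R+o(1)$ on $\partial B(q_t^x,R)$.

By Lemma 1, the functions $\mathcal G_\Delta(\cdot,q_t^x)/c_\Delta t^\Delta$ are locally bounded as $t\to0$, so they converge along subsequences to solutions. By (2.5), each limit is at least $e^{-\Delta b_x}$ and is thus itself a barrier. By Lemma 1, each limit lies below every barrier. All the limits therefore coincide. Hence $K_\Delta$ exists, and

$$e^{-\Delta b_x}\ \le\ K_\Delta(\cdot\,;x)\ \le\ v\qquad\text{for every barrier }v\text{ at }x.\tag{2.10}$$

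### 2.3 Monotonicity in the conformal dimension

Write $K_\Delta(\cdot\,;x)=e^{-\Delta\beta}$ and $\sigma=|\nabla\beta|^2$. By (2.8), the wave equation becomes

$$\nabla^2\beta=d+\Delta(\sigma-1).\tag{2.11}$$

We claim that $\sigma\le1$. Where $\sigma>0$, the Hessian of $\beta$ along the unit vector $e$ parallel to $\nabla\beta$ is $\beta_{ee}=\nabla\sigma\cdot\nabla\beta/2\sigma$. Bochner's formula and (A) give

$$\tfrac12\nabla^2\sigma=|{\rm Hess}\,\beta|^2+\Delta\nabla\beta\cdot\nabla\sigma+{\rm Ric}(\nabla\beta,\nabla\beta)\ \ge\ \frac{(\nabla^2\beta-\beta_{ee})^2}{d}+\Delta\nabla\beta\cdot\nabla\sigma-d\,\sigma .\tag{2.12}$$

By fact 3, $\bar\sigma=\sup\sigma$ is finite. Suppose $\bar\sigma>1$. Along an Omori–Yau sequence, (2.11) and (2.12) give $d+\Delta(\bar\sigma-1)\le d\sqrt{\bar\sigma}$. Then $\Delta(\sqrt{\bar\sigma}+1)\le d$, contradicting $\Delta>d/2$. Therefore

$$|\nabla\log K_\Delta|\le\Delta .\tag{2.13}$$

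In particular, $s^{-\Delta}K_\Delta(q_s^y;x)$ is non-decreasing as $s$ is lowered, so the second limit in (2.4) exists. To see that it is finite, note that near $y$,

$$K_\Delta(\cdot\,;x)\le v_x=P_\Delta^{-1}F_x .$$

Apply Lemma 1 at $y$ with the barrier $v_y$, which equals $P_\Delta^{-1}F_y$ on $\Sigma_x$. This gives

$$G_\Delta(x,y)\le c_\Delta\,\langle F_x,P_\Delta^{-1}F_y\rangle_{L^2}<\infty .\tag{2.14}$$

Now let $\Delta'>\Delta$ and consider $K_\Delta^{\Delta'/\Delta}=e^{-\Delta'\beta}$. Equations (2.8) and (2.11) give the key identity

$$P_{\Delta'}e^{-\Delta'\beta}=\Delta'(\Delta'-\Delta)(1-\sigma)\,e^{-\Delta'\beta}\ \ge\ 0 .\tag{2.15}$$

Also $e^{-\Delta'\beta}\ge e^{-\Delta'b_x}$ by (2.10). Thus $e^{-\Delta'\beta}$ is a barrier for the dimension $\Delta'$. Using (2.10) again, we obtain at every bulk point

$$e^{-b_x}\le K_{\Delta'}^{1/\Delta'}\le K_\Delta^{1/\Delta}.\tag{2.16}$$

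Evaluating at $q_s^y$, dividing by $s$ and letting $s\to0$ proves (1.2).

### 2.4 When the geodesic formula is exact

Apply (2.6), with dimension $\Delta'$, to $D=K_\Delta^{\Delta'/\Delta}-K_{\Delta'}$. The result is

$$G_\Delta^{\Delta'/\Delta}-G_{\Delta'}\ \ge\ c_{\Delta'}\Delta'(\Delta'-\Delta)\int_X e^{-\Delta'(\beta+b_y)}\,(1-\sigma).\tag{2.17}$$

If the left side vanishes for one pair $(x,y)$, then $\sigma\equiv1$ on all of $X$. In that case $\nabla^2\beta=d$ and equality holds in (2.12), so ${\rm Hess}\,\beta=g-d\beta\otimes d\beta$. The flow of $\nabla\beta$ identifies $X$ with $\mathbb R\times N$, where $N$ is complete and

$$ds^2=d\beta^2+e^{2\beta}ds_N^2 .$$

A geodesic of this metric satisfies $\dot\beta^2+J^2e^{-2\beta}=1$, where $J=e^{2\beta}|\dot n|$ is conserved and $n$ is its projection to $N$. Along the axis at $x$ we have $\beta\le b_x\le\log t\to-\infty$. Hence $J=0$, and the axis lies over a fixed point $n_0\in N$.

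For any $n\in N$, the distance from $(\beta(q_t^x),n)$ to $q_t^x$ tends to zero. The sectional curvatures at that point therefore tend to $-1$, by (2.2). For planes tangent to $N$ they equal $e^{-2\beta}\sec_N-1$. This is possible only if $\sec_N=0$ at $n$, so $N$ is flat.

Similarly, any loop in $N$ based at $n_0$, placed at height $\beta(q_t^x)$, eventually lies in the contractible set $U_x$. Thus $N$ is simply connected. We conclude that $N=\mathbb R^d$ and $X=H^{d+1}$.

On every other bulk, $G_\Delta^{1/\Delta}$ is strictly decreasing. Since it is bounded below by $e^{-L}$, it never equals $e^{-L}$. Conversely, on $H^{d+1}$ we have $\mathcal G_\Delta=h_\Delta$, and (2.4) gives $G_\Delta=e^{-\Delta L}$. This proves Theorem 1.

## 3. Correlation functions of heavy operators

We next bound the correlator from above. Constants in this section may depend on the geometry and the insertion points, but not on $\Delta$.

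### 3.1 Two-point function

**Theorem 2.** *Assume (A) and (B). For all sufficiently large $\Delta$,*

$$1\le e^{\Delta L(x,y)}\,G_\Delta(x,y)\le C\Delta^{d/2}.\tag{3.1}$$

*Similarly, uniformly for $p$ in any compact set,*

$$1\le e^{\Delta b_x(p)}K_\Delta(p;x)\le C\Delta^{d/2}.\tag{3.2}$$

*The exponent in (3.1) cannot be lowered under these assumptions.*

The lower bounds were proved above. The upper bounds need two estimates on distances near $x$.

**Lemma 2.** *For $r<r_0/2$ and any $q\notin U_x$,*

$$b_x(z,\xi)\le\log(r^2/z)+Cr^2,\qquad {\rm dist}((z,\xi),q)\ge{\rm dist}((z,0),q)-C|\xi|,\tag{3.3}$$

*with $C$ independent of $q$.*

*Proof.* For the first inequality, follow the hyperbolic semicircle from $x$ to $(z,\xi)$. Its renormalized hyperbolic length is $\log(r^2/z)$, and $r$ increases along it. By (2.2), its true length differs by at most $Cr^2\int\sin^2\alpha\,ds$, where $\alpha$ is its angle with the vertical. This integral is at most $\int{\rm sech}^2s\,ds=2$.

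For the second inequality, consider a unit-speed minimizing geodesic from $(z,\xi)$ to $q$. Its momentum is $k_i=\gamma_{ij}\dot\xi^j/z^2$, and we write $|k|^2=\gamma^{ij}k_ik_j$. Almost everywhere, the $\xi$-gradient of the distance is minus the initial momentum. It is enough to bound the initial norm $k_0$.

While the geodesic stays in $U_x$, Hamilton's equations give, for small $r_0$,

$$\Big|\frac{d}{ds}\log|k|\Big|\le C|\dot z|,\qquad \frac{d^2}{ds^2}\log z=-z^2|k|^2\big(1+O(z^2)\big)\le-\tfrac12z^2|k|^2 .$$

So $z$ has at most one maximum, and $|k|$ stays within a factor of two of $k_0$. Unit speed implies $z|k|\le1$ and $|d\log z/ds|\le1$. Hence $z\le2/k_0$ and $\int z^2|k|^2ds\le4$. The horizontal displacement is at most $C\int z^2|k|\,ds\le C/k_0$.

For large $k_0$ the geodesic could therefore never leave $U_x$, and so could not reach $q$. Thus $k_0\le C$. ∎

Let $b$ be either $b_y$ or ${\rm dist}(\cdot,p)$ with $p\notin U_x$. Put $\ell=\inf_t[b(q_t^x)+\log t]$, which equals $L(x,y)$ or $b_x(p)$ respectively. Lemma 2 gives $b\ge\ell-\log z-C|\xi|$ near $x$. The 1-Lipschitz function

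$$\psi=\tfrac12(b_x-b+\ell)$$

therefore satisfies, near $x$,

$$\psi\le\psi_+\equiv\log r+C|\xi|+Cr^2 .\tag{3.4}$$

We also need Agmon's estimate. Suppose $\varphi$ is Lipschitz and $|\nabla\varphi|^2\le m^2-V$ with $V\ge0$. Suppose further that $V\ge V_1>0$ on the support of $F$ and $V\ge V_2>0$ on the support of $F'$. Then

$$\langle F',P_\Delta^{-1}F\rangle\le(V_1V_2)^{-1/2}\,\|e^{\varphi}F\|\,\|e^{-\varphi}F'\| .\tag{3.5}$$

Indeed, for $w=P_\Delta^{-1}F$ and $\varphi$ bounded above,

$$\int e^{2\varphi}wF=\int|\nabla(e^\varphi w)|^2+\int(m^2-|\nabla\varphi|^2)e^{2\varphi}w^2\ \ge\ \int Ve^{2\varphi}w^2 .$$

Two uses of the Cauchy–Schwarz inequality give (3.5). The general case follows by replacing $\varphi$ with $\min(\varphi,N)$ and letting $N\to\infty$.

Now take $\epsilon=\Delta^{-1/2}$ in (2.9), so that $F_x\le C\Delta(z/r^2)^\Delta$, and take $b=b_y$. Set $\varphi=\Phi(\psi)$. Here $\Phi$ is continuous, equals $ms$ for

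$$\log\epsilon+1\le s\le L-\log\epsilon-1,$$

and has slope $m-1$ outside this interval.

On $\Sigma_x$ we have $\log\epsilon\le\psi_+<\log\epsilon+1$ for large $\Delta$. So on this shell we may take $V=2m-1$, and $\varphi\le m\psi_++1$. Write $z=r\cos\theta$ and $|\xi|=r\sin\theta$. Since $\Delta-m=d/2+O(1/\Delta)$,

$$e^\varphi F_x\le C\Delta\,r^{m-\Delta}\cos^\Delta\theta\;e^{C\sqrt\Delta\sin\theta}\le C\Delta^{1+d/4}\cos^\Delta\theta\;e^{C\sqrt\Delta\,\theta}.$$

Using $\cos\theta\le e^{-\theta^2/2}$, we find

$$\|e^\varphi F_x\|^2\le C\Delta^{2+d/2}\int_0^{\pi/2}\cos^{2\Delta-d-1}\theta\;e^{C\sqrt\Delta\,\theta}\,\theta^{d-1}d\theta\le C\Delta^2 .\tag{3.6}$$

Exchanging $x$ and $y$ sends $\psi$ to $L-\psi$. The same argument therefore gives $V=2m-1$ on $\Sigma_y$ and $\|e^{-\varphi}F_y\|\le C\Delta e^{-mL}$. Since $c_\Delta\le C\Delta^{d/2-1}$, equations (2.14) and (3.5) yield

$$G_\Delta\le C\,\Delta^{d/2-1}\,\Delta^{-1}\,\Delta^2\,e^{-mL}\le C'\Delta^{d/2}e^{-\Delta L}.$$

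This proves (3.1).

For (3.2), shrink $U_x$ so that it misses the compact set. Take $b={\rm dist}(\cdot,p)$ and $B=B(p,1/\Delta)$. Keep $\Phi$ unchanged near and below $\log\epsilon+1$, continue it with slope $m$ up to $b_x(p)-2/\Delta$, and make it constant afterwards. Estimate (3.6) still holds.

On $B$ we have $\psi\ge b_x(p)-1/\Delta$, so there $V=m^2$ and $\varphi\ge mb_x(p)-2$. By (2.13), $K_\Delta(p;x)$ is at most $e$ times its average over $B$. Therefore

$$K_\Delta(p;x)\le\frac{e\,\langle 1_B,P_\Delta^{-1}F_x\rangle}{{\rm Vol}(B)}\le\frac{C\,e^{-mb_x(p)}}{\sqrt{\Delta\,{\rm Vol}(B)}}\le C'\Delta^{d/2}e^{-\Delta b_x(p)} .$$

### 3.2 A perfectly focusing geometry

To show that $d/2$ is optimal, we construct a bulk in which the shortest geodesics between two boundary points fill an open set. The construction uses the Abel transform, as in the design of Luneburg lenses [19].

Let $\omega(s)$ be smooth and non-increasing on $s\ge0$, equal to one near zero, and equal to zero for $s\ge1/16$. On $\mathbb R^{d+1}$, with radial coordinate $a$, consider

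$$ds^2=n(a^2)^2da^2+a^2d\Omega_d^2,\qquad n(u)=\int_0^\infty\varrho(u+t^2)\,dt,\qquad \varrho(s)=\frac2\pi\,\frac{1-\omega(s)}{\kappa^2+s}.\tag{3.7}$$

We have $n(0)<1$ at $\kappa=1$, and $n(0)\ge2-2/\pi>1$ at $\kappa=1/2$. Choose $\kappa\in(1/2,1)$ so that $n(0)=1$. The metric is then smooth at the origin.

For $a\ge1/4$ we have $n=n_\kappa\equiv(\kappa^2+u)^{-1/2}$, with $u=a^2$. Setting $a=1/z-\kappa^2z/4$ brings the metric to the form

$$ds^2=z^{-2}\big[dz^2+(1-\kappa^2z^2/4)^2d\Omega_d^2\big],$$

so it is complete and satisfies (B).

To check (A), write $n=n_\kappa-E$. Here $E$ is the same integral with $\varrho$ replaced by the non-increasing function $\frac2\pi\omega(s)/(\kappa^2+s)$. The substitution $t=(1/16-u)^{1/2}\tau$ shows that $E/(1/16-u)^{1/2}$ is non-increasing for $u<1/16$. Since $n_\kappa^2\le4$,

$$-2E'\ge16E\ge3n_\kappa^2E\ge n_\kappa^3-n^3 .$$

Because $-2n_\kappa'=n_\kappa^3$, this says $(n^{-2})'\le1$. The radial and tangential sectional curvatures are $-(n^{-2})'$ and $(1-n^{-2})/u$. Both are at least $-1$, so (A) holds.

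A complete geodesic with angular momentum $J>0$ sweeps the angle

$$\Theta(J)=2\int_J^\infty\frac{J\,n(a^2)\,da}{a\sqrt{a^2-J^2}}=\pi\int_J^\infty\varrho(j^2)\,dj .$$

The second form follows by exchanging the integrations and using

$$\int_J^j\frac{da}{a\sqrt{(a^2-J^2)(j^2-a^2)}}=\frac{\pi}{2Jj}.$$

Thus $\Theta\le\pi$, with equality on an interval $0<J\le J_0$.

Take $x$ and $y$ antipodal. A finite segment with $J>0$ sweeps less than $\pi$, so the diameter is minimizing and has renormalized length $L$. By the first variation formula, the renormalized length changes with $J$ at the rate $J\Theta'(J)$. All geodesics from $x$ with $J\le J_0$ therefore end at $y$ and have length $L$. They fill an open set $\mathcal U$ on which $b_x+b_y=L$.

Laplacian comparison shows that $\mu_x=d-\nabla^2b_x$ is a non-negative measure. On $\mathcal U$, the sum $\mu_x+\mu_y$ is $2d$ times the volume measure. Reflection symmetry then gives $\mu_x(\mathcal U)>0$.

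Since $|\nabla b_x|=1$ almost everywhere, (2.8) gives

$$P_\Delta\big(K_\Delta-e^{-\Delta b_x}\big)=\Delta e^{-\Delta b_x}\mu_x .$$

Applying (2.6), we obtain

$$e^{\Delta L}G_\Delta\ge1+\Delta c_\Delta\,\mu_x(\mathcal U)\ge c\,\Delta^{d/2}$$

for large $\Delta$. This completes the proof of Theorem 2.

### 3.3 Three- and higher-point functions

Consider $n\ge3$ operators at distinct points $x_i$, with dimensions $\Delta_i=a_i\Delta$ for fixed $a_i>0$. The contact Witten diagram and the weighted length of a junction at $p$ are

$$W_\Delta=\int_X\prod_iK_{\Delta_i}(p;x_i),\qquad S(p)=\sum_ia_i\,b_{x_i}(p).$$

For $n=3$, the diagram is the tree-level three-point function up to the coupling and normalization. The function $\Delta S$ is the one minimized in [1].

**Theorem 3.** *Assume (A) and (B). Assume also that $a_i<\sum_{j\ne i}a_j$ for each $i$, and that the volumes of unit balls in $X$ have a positive lower bound. Then $S$ attains a minimum $S_*$, and for large $\Delta$,*

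$$c\,\Delta^{-(d+1)/2}\le e^{\Delta S_*}W_\Delta\le C\Delta^{nd/2}.\tag{3.8}$$

The volume condition holds for conformally compact bulks and for black branes.

*Proof.* Fix $\Delta_0$ so that every $a_i\Delta_0>d$. We first show that $W_{\Delta_0}<\infty$. Write $K_i$ for the propagators at this value.

By (2.9) and (2.10), $K_i$ is square integrable outside any small half-ball about $x_i$. By (2.13) and the volume condition, it is also bounded there. The product is therefore integrable away from the insertion points.

Near $x_i$, every boundary point satisfies (B) and (2.2) with uniform constants, after a quadratic change of $\xi$. So (2.13) and (2.14) give $K_j\le Cz^{\Delta_j}$ for $j\ne i$. With $\Lambda=\sum_{j\ne i}\Delta_j$, the integrand is at most

$$Cz^\Lambda\big[(z/r^2)^{\Delta_i}+P_{\Delta_i}^{-1}F_{x_i}\big].$$

The first term is integrable because $\Lambda>\Delta_i$ and $\Lambda+\Delta_i>d$. The second is a product of two square integrable functions. Hence $W_{\Delta_0}<\infty$.

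Now put $Y_\Delta=\prod_iK_{a_i\Delta}^{1/\Delta}$, so that $W_\Delta=\int Y_\Delta^\Delta$. By (2.16),

$$e^{-S}\le Y_\Delta\le Y_{\Delta_0}\qquad(\Delta\ge\Delta_0).$$

The function $\log Y_{\Delta_0}$ is Lipschitz and $Y_{\Delta_0}^{\Delta_0}$ is integrable. The volume condition therefore forces $Y_{\Delta_0}\to0$ at infinity. It follows that $S\to\infty$, so $S$ has a minimum at some point $p_*$.

Choose a compact set outside which $Y_{\Delta_0}\le e^{-S_*}$. Its complement contributes at most $e^{-(\Delta-\Delta_0)S_*}W_{\Delta_0}$ to $W_\Delta$. On the compact set we use (3.2). Together these give the upper bound.

For the lower bound, take a limit of minimizing geodesics from $p_*$ to $q_t^{x_i}$, and let $p_i$ be a point on it close to $p_*$. Then $b_{x_i}\le b_{x_i}(p_i)+{\rm dist}(\cdot,p_i)$, with equality at $p_*$. Summing gives a function, smooth near $p_*$, that lies above $S$ and touches it at $p_*$. This function also has a minimum there, so

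$$S\le S_*+C\,{\rm dist}(\cdot,p_*)^2$$

near $p_*$. Integrating $e^{-\Delta S}$ over $B(p_*,\Delta^{-1/2})$ gives the lower bound. ∎

## 4. Correlation functions at finite temperature and in curved spaces

### 4.1 Thermal CFT in any dimension

A thermal CFT on flat space is described by the black brane

$$ds^2=\frac1{z^2}\Big(f\,d\tau^2+d\vec x^{\,2}+\frac{dz^2}{f}\Big),\qquad f=1-\frac{z^d}{z_h^d},\qquad z_h=\frac{d}{4\pi T}.$$

Here

$$-\nabla^2z^{d/2}=\frac{d^2}{4}\Big(1+\frac{z^d}{z_h^d}\Big)z^{d/2},$$

so $\lambda_0\ge d^2/4$ and every $\Delta>d/2$ is allowed. The coordinate $z$ agrees with the Fefferman–Graham coordinate at leading order.

By Theorem 1, any curve joining the operators gives a lower bound on their correlator. Take the curve that descends radially to $z=z_h$, runs along the horizon, and returns radially. Each radial part has renormalized length $\log(2^{2/d}z_h)$. For all Euclidean separations,

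$$G_\Delta(\tau,\vec x)\ \ge\ \Big(\frac{4\pi T}{2^{2/d}\,d}\Big)^{2\Delta}\exp\Big(-\frac{4\pi T}{d}\,\Delta\,|\vec x|\Big).\tag{4.1}$$

Define the screening mass by

$$M(\Delta)=\liminf_{|\vec x|\to\infty}\Big[-\frac{\log G_\Delta(0,\vec x)}{|\vec x|}\Big].$$

Equations (1.2) and (4.1) imply

$$\frac{M(\Delta)}{\Delta}\le\frac{M(\Delta')}{\Delta'}\le\frac{4\pi T}{d}\qquad(\Delta<\Delta').\tag{4.2}$$

In particular, $M(\Delta_1+\Delta_2)\ge M(\Delta_1)+M(\Delta_2)$.

For $d=2$ with noncompact $x$, the bulk is $H^3$, and the effective mass $2\pi T\Delta$ found in [1] saturates (4.2). For $d\ge3$ the bulk is not hyperbolic, so the exact correlator strictly exceeds $e^{-\Delta L}$ at every separation. The same is true for BTZ with compact $x$, where the excess is the familiar sum over images.

### 4.2 Curved boundaries

The dS and AdS slicings of [1] are coordinate systems on pure AdS, so they fall under the equality case of Theorem 1. Other curved boundaries have non-hyperbolic fillings. An example is $S^{d-1}\times S^1$, the Euclidean section of $dS_{d-1}\times S^1$, filled by the AdS–Schwarzschild solution.

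On every non-hyperbolic bulk satisfying (A) and (B), Theorem 1 gives an inequality involving boundary data alone:

$$G_{\Delta_1+\Delta_2}(x,y)<G_{\Delta_1}(x,y)\,G_{\Delta_2}(x,y).\tag{4.3}$$

To obtain it, multiply the inequalities $G_{\Delta_1+\Delta_2}^{\Delta_i/(\Delta_1+\Delta_2)}<G_{\Delta_i}$ for $i=1,2$. The right side of (4.3) is the large-$N$ correlator of a double-trace operator $O_1O_2$. A single-trace operator of the same dimension is therefore strictly less correlated.

Finally, consider a static bulk with boundary $\mathbb R\times\Sigma$ and lapse $\mathcal N=\sqrt{g_{\tau\tau}}$. Let $E(\Delta)$ be the decay rate of $G_\Delta$ in Euclidean time, defined as above. A curve that runs along the time direction at a fixed bulk position has length $\mathcal N\tau+O(1)$. Hence $E(\Delta)/\Delta$ is non-decreasing and at most $\inf\mathcal N$. This complements the lower bound on the gap in terms of the scalar curvature of $\Sigma$ proved in [16].

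## 5. Discussion

We have shown that the geodesic formula has an exact meaning at finite conformal dimension. For every bulk satisfying (A) and (B),

$$e^{-L(x,y)}=\inf_\Delta\,G_\Delta(x,y)^{1/\Delta}=\lim_{\Delta\to\infty}G_\Delta(x,y)^{1/\Delta}.$$

The approach to the limit is monotonic, with error $O(\Delta^{-1}\log\Delta)$, and the infimum is attained only in pure AdS. A geodesic thus bounds the correlator of every allowed scalar. Conversely, a single correlator bounds the bulk distance through $L\ge-\Delta^{-1}\log G_\Delta$. The junction rule holds without assuming that the minimizing geodesics are unique or non-degenerate.

These results concern minimally coupled probe scalars at tree level on a fixed Euclidean background. They include equal-time correlators in static states, but make no statement about timelike separations. The geometry of Section 3.2 is not Einstein, so the best exponent in (3.1) among Einstein metrics remains open. We also do not claim that the upper exponent in (3.8) is optimal.

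Flows driven by relevant operators generally violate (A), because the bulk potential falls below its UV value. Extending (1.2) to such flows would require a replacement for the gradient bound (2.13), and could give finite-$\Delta$ constraints on the running dimensions discussed in [1].
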